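# Absence and presence of a pseudogap in the infinite-dimensional attractive Hubbard model with spin imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal state of the attractive Hubbard model in dynamical mean-field theory, treating the impurity problem exactly. At weak coupling we prove that the real-frequency density of states is strictly concave inside the band. This holds for arbitrary partial fillings of the two components and uniformly in temperature, so no pseudogap of any width precedes the superfluid transition. We also prove the Fermi-liquid law $\operatorname{Im}\Sigma\propto\omega^2+\pi^2T^2$, with a controlled relative error. At strong coupling we prove that a pseudogap appears above the critical temperature at every filling, and that the spectral weight inside it is exponentially small in the interaction.

## 1. Introduction

Ultracold fermions allow pairing to be followed from the BCS regime to the regime of tightly bound molecules. A central question is whether the density of states is already depleted above the superfluid critical temperature $T_c$. Such a pseudogap has been reported for Fermi gases in experiment [1] and in $T$-matrix calculations [2].

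For optical lattices, Koga and Werner [3] addressed this question by dynamical mean-field theory (DMFT) [4, 5] and quantum Monte Carlo simulations. They found no pseudogap at quarter filling and one intermediate coupling, with or without spin imbalance. They left weak coupling, strong coupling and other fillings open. Later calculations for balanced populations found a dip at larger coupling or lower density [6, 7, 8], in line with the pairing transition of the normal phase [9, 10]. Peters and Bauer [8] gave a particularly detailed picture, with a Fermi liquid at weak coupling and a splitting that survives to high temperatures at strong coupling. These studies use analytic continuation or spectral broadening. They cannot exclude a narrow dip close to $T_c$ at weak coupling, where $T_c$ is expected to be exponentially small.

The analytical results known to us do not settle the question either. The Fermi-liquid form of the local self-energy is known from perturbation theory [11, 12, 13]. Convergent real-time expansions exist for local interactions in a prescribed bath with integrable correlations [14, 15], but in DMFT the bath is unknown. Existence of DMFT solutions has been proved for an approximate impurity solver [16]. At strong attraction, Grover [17] recently proved a ground-state spin gap and thermal bounds on finite graphs.

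Here we answer the question of [3] by proof in both the weak and the strong coupling region. The results concern real frequencies and apply to every normal solution of the exact DMFT equations, with no regularity assumption on the bath.

Section 2 defines the model and bounds $T_c$. Section 3 states and proves the two theorems, and §4 summarizes their scope.

## 2. Model and Method

We use the semicircular density of states, in units where the half bandwidth is $D=2$:
$$\rho_0(x)=\frac{\sqrt{4-x^2}}{2\pi},\qquad S(z)=\int\frac{\rho_0(x)\,dx}{z-x}=\frac1{z-S(z)} .$$
DMFT replaces the lattice by the impurity Hamiltonian $H=H_{\rm at}+H_{\rm b}+V$, with
$$H_{\rm at}=-\sum_{\sigma=\pm}(\mu+h\sigma)n_\sigma-Un_\uparrow n_\downarrow,\qquad V=\sum_\sigma(c_\sigma^\dagger f_\sigma+f_\sigma^\dagger c_\sigma).$$
Here $U>0$, the field $h$ controls the imbalance, and the $f_\sigma$ are normalized modes of a quadratic bath $H_{\rm b}$. Thus $\|V\|=2$. We write $\langle\cdot\rangle$ for the thermal (KMS) state at $T=1/\beta>0$ obtained from the decoupled state by the bounded perturbation $V$ [18]. We set $\bar n_\sigma=\langle n_\sigma\rangle$ and $n=\bar n_\uparrow+\bar n_\downarrow$.

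The spectral measure of a fermionic operator $A$ is defined by $\langle\{A(t),A^\dagger\}\rangle=\int e^{-i\omega t}\rho_A(d\omega)$. The density of states is $\rho_\sigma=\rho_{c_\sigma}$.

A *solution* is a bath for which the matrix spectral measure of $(f_\uparrow,f_\downarrow^\dagger)$ under $H_{\rm b}$ equals that of $(c_\uparrow,c_\downarrow^\dagger)$ under $H$. In the Nambu formalism this reads
$$\hat G_0^{-1}(i\omega_n)=(i\omega_n+h)\hat\sigma_0+\mu\hat\sigma_z-\hat\sigma_z\hat G(i\omega_n)\hat\sigma_z .\tag{1}$$
This is the self-consistency condition of [3], with the coefficient $D^2/4=1$ appropriate to $\rho_0$.

A solution is *normal* if $\hat G$ is diagonal. The total numbers $N_\uparrow$ and $N_\downarrow$ are then conserved. We define $T_c$ as the supremum of the temperatures at which a non-normal solution exists, and set $T_c=0$ if there is none.

Two inequalities hold for every bath:
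$$\int\omega^2\rho_\sigma(d\omega)\le(|\mu|+|h|+U)^2+1,\qquad \langle H_{\rm at}\rangle\le\min H_{\rm at}+2+T\ln4 .\tag{2}$$
The first follows from $[c_\sigma,H]=-(\mu+h\sigma+Un_{-\sigma})c_\sigma+f_\sigma$. For the second, the Peierls–Bogoliubov inequality bounds the relative entropy of the coupled state with respect to the decoupled one by $\beta\|V\|$. Restriction to the impurity decreases the relative entropy, and the impurity entropy is at most $\ln4$.

**Proposition 1.** *A normal solution exists for all $U,T,\mu,h$. One also exists if a filling $n\in(0,2)$ is prescribed in place of $\mu$. In either case*
$$T_c\le\min\{2,(60U)^{1/5}\}.$$

*Proof.* For existence we use a fixed point argument on measures, as in [16]. The pairs of probability measures obeying the first bound in (2) form a convex, weakly compact set. The impurity problem maps this set to itself. The map is continuous, because the expansion of the imaginary-time Green's function in $V$ converges uniformly, its terms are continuous in the bath measures, and this function determines $\rho_\sigma$. The Schauder–Tychonoff theorem gives a fixed point.

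To prescribe $n$, adjoin the variable $\mu\in[-K,K]$ and map it to $\mu+n-\langle n_\uparrow+n_\downarrow\rangle$, truncated to $[-K,K]$. For large $K$, the second bound in (2) excludes fixed points at $\mu=\pm K$.

Now take any solution. Let $\phi$ be the larger of the root mean squares of $G_{12}(\tau)$ and $G_{21}(\tau)$ on $[0,\beta]$. Multiply the off-diagonal part of the bath measure by $\lambda\in[0,1]$, which preserves positivity, and replace $U$ by $U'\in[0,U]$. The anomalous impurity functions vanish at $\lambda=0$.

A derivative in $\lambda$ inserts the anomalous terms of the effective action, whose kernels have total $L^1$ norm at most $2\beta^2\phi$. A derivative in $U'$ inserts $\int_0^\beta n_\uparrow n_\downarrow\,d\tau$. By Hölder's inequality, time-ordered expectations of operators of norm one are bounded by 1. Second and third cumulants are therefore bounded by 2 and 6. For $a\ne b$ this gives
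$$|G_{ab}(\tau)|\le4\beta^2\phi,\qquad |G_{ab}(\tau)-G_{0,ab}(\tau)|\le12U\beta^3\phi,\qquad \|\hat G(i\omega_n)-\hat G_0(i\omega_n)\|\le4U\beta^2 .\tag{3}$$
The first bound forces $\phi=0$ when $T>2$.

Suppose that $T\le2$ and $T^5>60U$. For $\omega_n>0$ put $A=-\operatorname{Im}\hat G_0$ and $A'=-\operatorname{Im}\hat G$. Since $0<A\le1/\omega_n$, the last bound in (3) gives
$$\omega_n+A'\ge A+\omega_n/2\ge(1+\omega_n^2/2)A .$$
Equation (1) gives $A=\hat G_0^\dagger(\omega_n+\hat\sigma_zA'\hat\sigma_z)\hat G_0$. Hence $|\det\hat G_0|\le(1+\omega_n^2/2)^{-1}$ and $|1+\det\hat G_0|\ge T^2/5$. Negative frequencies follow by taking adjoints.

Equation (1) also gives $G_{ab}-G_{0,ab}=(1+\det\hat G_0)G_{ab}$ for $a\neq b$. Parseval's identity and (3) now yield $\phi\le60U\beta^5\phi$, so $\phi=0$. ∎

These bounds on $T_c$ are crude. Their purpose is to show that the temperature ranges below extend above $T_c$.

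## 3. Results

For a normal solution, define the band centre and the self-energy without its Hartree term by
$$\epsilon_\sigma=-\mu-h\sigma-U\bar n_{-\sigma},\qquad \Sigma_\sigma(z)=z-\epsilon_\sigma-G_\sigma(z)-G_\sigma(z)^{-1},$$
where $G_\sigma(z)=\int\rho_\sigma(d\omega)/(z-\omega)$. Real arguments denote retarded boundary values.

**Theorem 1 (weak coupling).** *For each $\delta\in(0,1/2)$ there are $U_0,T_0,C>0$ with the following property. Let $0<U\le U_0$, let $T>0$, $\mu$ and $h$ be arbitrary, and take any normal solution with $\bar n_\uparrow,\bar n_\downarrow\in[\delta,1-\delta]$.*

*(a) The measure $\rho_\sigma$ has a real-analytic density, and $|\rho_\sigma(\omega)-\rho_0(\omega-\epsilon_\sigma)|\le CU$ for all $\omega$. On the interval $|\omega-\epsilon_\sigma|\le2-\delta$, this difference and its first derivative are bounded by $CU^2$, and its second derivative by $CU^{1/2}$. In particular, $\rho_\sigma$ is strictly concave there.*

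*(b) On the whole real axis, $|\Sigma_\sigma|+|\Sigma_\sigma'|\le CU^2$ and $|\Sigma_\sigma''|\le CU^{1/2}$.*

*(c) If $T\le T_0$, the Fermi level $\omega=0$ lies in the interior of the interval in (a). For $|\omega|\le1$,*
$$-\operatorname{Im}\Sigma_\sigma(\omega)=\frac\pi2U^2\rho_0(\epsilon_\sigma)\rho_0(\epsilon_{-\sigma})^2\,(\omega^2+\pi^2T^2)\,(1+\mathcal E),\qquad|\mathcal E|\le C(U+|\omega|+T).\tag{4}$$

A strictly concave function has no interior local minimum. Since the constants do not depend on $T$, part (a) excludes a pseudogap arbitrarily close to $T_c$. By (b), the quasiparticle equation $\omega-\epsilon_\sigma-\operatorname{Re}\Sigma_\sigma(\omega)=\epsilon_k$ has exactly one root for each band energy $\epsilon_k$. The splitting mechanism described in [8] is therefore absent as well.

**Theorem 2 (strong coupling).** *For all $U,T>0$ and all $\mu,h$, every normal solution satisfies*
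$$\int e^{d_\sigma(\omega)/16}\rho_\sigma(d\omega)\le10,\qquad d_\sigma(\omega)=\operatorname{dist}(\omega+\mu+h\sigma,\;U\mathbb Z).\tag{5}$$
*Put $n_*=\min(n,2-n)$ and $\Delta=U/2-|h|-(2+T\ln4)/n_*$. If $\Delta>0$, then*
$$\rho_\sigma([-E,E])\le10\,e^{-(\Delta-E)/16}\qquad(0\le E\le\Delta).\tag{6}$$

For example, let $|h|\le U/8$ and $2+T\ln4\le n_*U/8$. The window $|\omega|\le U/8$ then carries weight at most $10e^{-U/128}$ per spin. We also have $2e^{-U/8T}\le2\cdot4^{-1/n_*}\le n_*/2$ and $\bar n_\sigma=\int(1+e^{\omega/T})^{-1}\rho_\sigma(d\omega)$. So each side of the window carries total weight at least $n_*/2-20e^{-U/128}$, and by (2) the second moments are $O(U^2)$. Since $T_c\le2$, at large $U$ this pseudogap occupies a temperature interval above $T_c$ whose length is proportional to $U$.

Sections 3.1–3.4 prove Theorem 1. There $C$ denotes constants depending only on $\delta$, and $U$ is small enough in terms of $\delta$. Section 3.5 proves Theorem 2.

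### 3.1. Equations of motion

We measure frequencies from the band centre, $x=\omega-\epsilon_\sigma$. This amounts to evolving operators with
$$H-\sum_\sigma\epsilon_\sigma N_\sigma=H_0-U(n_\uparrow-\bar n_\uparrow)(n_\downarrow-\bar n_\downarrow)+\text{const},$$
where $H_0$ is quadratic and has impurity level zero. We write $A(t)=\tau_t(A)$ for this evolution and $c^0_\sigma(t)$ for the evolution under $H_0$. The Fermi functions become $F_\sigma(x)=(1+e^{(x+\epsilon_\sigma)/T})^{-1}$.

Put $Q_\sigma=(n_{-\sigma}-\bar n_{-\sigma})c_\sigma$. For $t\ge0$ define
$$g_\sigma(t)=-i\{c^0_\sigma(t),c_\sigma^\dagger\},\quad G_\sigma(t)=-i\langle\{c_\sigma(t),c^\dagger_\sigma\}\rangle,\quad M_\sigma(t)=-iU^2\langle\{Q_\sigma(t),Q_\sigma^\dagger\}\rangle .$$
The function $g_\sigma$ is a scalar. We use the same letter for a function on $t\ge0$ and for its transform $\int_0^\infty e^{izt}(\cdot)\,dt$, and we often omit the spin index. For instance, $S(t)=-iJ_1(2t)/t=O(t^{-3/2})$.

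Duhamel's formula gives, for $s\le t$,
$$c_\sigma(t)=\tau_s\big(c^0_\sigma(t-s)\big)-U\int_s^tg_\sigma(t-u)Q_\sigma(u)\,du .\tag{7}$$
For any fermionic $B$, the Leibniz rule gives
$$\{Q_\sigma,B\}=(n_{-\sigma}-\bar n_{-\sigma})\{c_\sigma,B\}-c_{-\sigma}^\dagger\{c_{-\sigma},B\}c_\sigma+\{c^\dagger_{-\sigma},B\}c_{-\sigma}c_\sigma .\tag{8}$$
In a normal solution,
$$\langle n_{-\sigma}-\bar n_{-\sigma}\rangle=\langle c_{-\sigma}^\dagger c_\sigma\rangle=\langle c_{-\sigma}c_\sigma\rangle=0.\tag{9}$$
Apply (7) to the later operator in a correlation function, or its backward version to the earlier one. By (8) and (9), both mixed retarded functions of $c_\sigma$ and $-UQ_\sigma$ equal $gM$. Together with self-consistency, this gives for large $\operatorname{Im}z$
$$G=g+g^2M,\qquad g=\frac1{z-G},\qquad \Sigma=\frac M{1+gM},\qquad G=S(z-\Sigma).\tag{10}$$

Let $c_b$ run over the four operators $c_\sigma,c_\sigma^\dagger$. Let $Q_b$ and $g_b$ be the corresponding $Q_\sigma,Q^\dagger_\sigma$ and $g_\sigma,\bar g_\sigma$. For fixed $\sigma$ put $Y_b(t)=\{c_b(t),Q_\sigma^\dagger\}$. We abbreviate (8) and its adjoint as $\{Q_b(t),Q_\sigma^\dagger\}=(\mathcal J_tY(t))_b$. Then (7) becomes
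$$Y_b(t)=\pm ig_b(t)Y_b(0)-U\int_0^tg_b(t-u)\,(\mathcal J_uY(u))_b\,du .\tag{11}$$
We have $\|Y_b(0)\|\le1$, and $\mathcal J_u$ increases $\max_b\|Y_b\|$ by at most a factor 3. With $k=|g_\uparrow|+|g_\downarrow|$, iteration gives
$$|M_\sigma(t)|\le3U^2\sum_{j\ge0}(3U)^j\,k^{*(j+1)}(t).\tag{12}$$
This bound is independent of temperature, and it involves $g$ only at times up to $t$.

Temperature enters through the KMS condition. Let $A$ carry the same charges as $c_\sigma$, and write $\langle\{A(u),X\}\rangle=\int e^{-ixu}\varphi(dx)$. Then
$$\langle XA\rangle=\int F_\sigma\,d\varphi,\qquad \Big|\int\psi\,d\varphi\Big|\le\sqrt2\,\|X\|\,\|\psi\|_{L^2(\rho_A)} .\tag{13}$$
The inequality is Cauchy–Schwarz and holds for all bounded $\psi$. The corresponding identity for $A^\dagger$ contains $1-F_\sigma$. For fields with scalar anticommutators, (13) is the recursion that generates Wick's theorem [19].

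**Lemma 1.** *Fix a monomial in the operators $c_b(t_j)$. As $U\to0$, its expectation differs by $o(1)$ from the Wick expression with spectral density $\rho_0$ and occupations $F_\sigma$. The convergence is uniform over all normal solutions and all $T,\mu,h$.*

*Proof.* Take any sequence of solutions with $U\to0$. By Helly's theorem we may assume that the monotone functions $F_\sigma$ converge pointwise. Duhamel's formula gives $\|c_\sigma(t)-c^0_\sigma(t)\|\le U|t|$, so $G-g\to0$ in the upper half plane. Since $g=1/(z-G)$, both tend to $S$. Hence $\rho_\sigma\to\rho_0$ weakly, and the anticommutators of the $c_b(t)$ converge in norm to the scalars determined by $\rho_0$.

We use induction on the degree, taking $A$ in (13) to be the last factor. The Leibniz rule and the induction hypothesis determine the limit of $\langle\{A(u),X\}\rangle$ for each $u$. They thus determine the limit of $\int\psi\,d\varphi$ for continuous $\psi$ of compact support. The $F_\sigma$ are monotone and $\rho_0$ has no atoms, so such a $\psi$ can be chosen with $\limsup\|F_\sigma-\psi\|_{L^2(\rho_\sigma)}$ arbitrarily small. Therefore (13) passes to the limit, where it is Wick's recursion. ∎

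In particular, $\int\rho_0F_\sigma\in[\delta/2,1-\delta/2]$ for small $U$. Also $iM_\sigma(t)/U^2-\Phi_\sigma(t)\to0$ at each $t$, where $\Phi_\sigma(t)=\pi^{-1}\int e^{-ixt}\Gamma_\sigma(x)\,dx$ and
$$\Gamma_\sigma(x)=\pi\!\int\!\prod_{i=1}^3\rho_0(x_i)dx_i\;\delta(x-x_1-x_2+x_3)\big[(1-F_1)(1-F_2)F_3+F_1F_2(1-F_3)\big].$$
Here $F_1=F_\sigma(x_1)$ and $F_{2,3}=F_{-\sigma}(x_{2,3})$. The function $\Gamma_\sigma$ is continuous. Applying (8) to free fields gives $|\Phi_\sigma(t)|\le3|S(t)|$.

We need a lower bound on $\Gamma_\sigma$ at the band edges. Put $\ell=\delta^{2/3}$. An interval of length $\ell$ at either edge has $\rho_0$-weight less than $\delta/4$. By monotonicity,
$$F_\sigma(-2+\ell)\ge\delta/4,\qquad 1-F_\sigma(2-\ell)\ge\delta/4 .\tag{14}$$
So there is $x_0\in[-2+\ell,2-\ell]$ with $F_{-\sigma}\ge\delta/4$ to its left and $1-F_{-\sigma}\ge\delta/4$ to its right.

At $x=2$, keep the first term in $\Gamma_\sigma$ and restrict $x_2-x_0$ and $x_0-x_3$ to $[\ell/4,\ell/2]$. Then $x_1\in[2-\ell,2-\ell/2]$, and every factor is bounded below. At $x=-2$, use the second term and the reflected region. We obtain a constant $\kappa=\kappa(\delta)\in(0,1)$ such that
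$$\Gamma_\sigma(\pm2)\ge4\kappa .\tag{15}$$

### 3.2. Decay of the Green's function

The main obstacle is the square-root singularity of $S$, which prevents a direct expansion of $S(z-\Sigma)$. We overcome it with the damping (15) and a continuity argument in the length of the time interval.

Put
$$\alpha=\tfrac5{12},\qquad\eta=\kappa U^2,\qquad w(t)=(1+t)^\alpha e^{\eta t},\qquad\|\psi\|_L=\int_0^Lw(t)|\psi(t)|\,dt .$$
This norm is submultiplicative under convolution on $[0,L]$. For $L=\infty$ we denote it by $\|\psi\|_w$.

**Lemma 2.** *We have $\|g_\sigma\|_w+\|G_\sigma\|_w\le C$ and $\|M_\sigma\|_w+\|\Sigma_\sigma\|_w\le CU^2$.*

*Proof.* Let $g_*(t)=e^{-\eta t}S(t)$. Since $\alpha<1/2$, we have $\|g_*\|_w\le C$. We shall choose $\vartheta=\vartheta(\delta)\le\kappa/7$ such that, for small $U$ and every $L$,
$$\max_\sigma\|g_\sigma-g_*\|_L\le\vartheta\quad\Longrightarrow\quad\max_\sigma\|g_\sigma-g_*\|_L\le\vartheta/2.\tag{16}$$
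The norm is continuous in $L$ and vanishes at $L=0$. So (16) implies that its hypothesis holds for all $L$. The constants $C$ below do not depend on $\vartheta$ or $L$.

Assume the hypothesis of (16). By (12) and (10),
$$\|M\|_L\le CU^2,\qquad\|\Sigma-M\|_L\le CU^4,\qquad\|G-g\|_L\le CU^2 .\tag{17}$$
The same formulas give, on $[0,L]$,
$$|\Sigma(t)|\le U^2\big(6|g_*(t)|+e_0(t)\big),\qquad\|e_0\|_L\le6\vartheta+CU\le7\vartheta .\tag{18}$$

*Damping at the edges.* For $E=\pm2$ let $s_E=\int_0^L\Sigma(t)e^{iEt}dt$, so that $|s_E|\le CU^2$. Suppose first that $L\ge1/U$. Split the integral at a fixed time $L_1$, using Lemma 1 before $L_1$ and (18) after it. This gives
$$\big|U^{-2}\operatorname{Im}s_E+\Gamma_\sigma(E)\big|\le7\vartheta+9\int_{L_1}^\infty|S(t)|\,dt+o(1).$$
Taking $L_1$ large and then $U$ small, (15) yields $\operatorname{Im}s_E\le-2\eta$. If instead $L<1/U$, then $(|s_E|+2\eta)L\le CU$. In both cases,
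$$|e^{-is_Et}|\le2e^{-2\eta t}\qquad(0\le t\le L).\tag{19}$$

*A contour representation.* Deform the integral defining $S$ to the lower half $\mathcal C$ of the circle $|\xi|=2$. By (10),
$$G-g_*=\int_{\mathcal C}\rho_0(\xi)\,(R_\xi-R_\xi^0)\,d\xi,\qquad R_\xi=\frac1{z-\xi-\Sigma},\quad R^0_\xi=\frac1{z-\xi+i\eta}.\tag{20}$$
This holds for large $\operatorname{Im}z$, and hence for the corresponding functions of time. With $y=-\operatorname{Im}\xi$, we have $|\rho_0(\xi)|=\sqrt y/\pi$ and $\|R^0_\xi\|_L\le Cy^{-1-\alpha}$.

For $y\ge U$, the Neumann series in $(\Sigma+i\eta)R^0_\xi$ converges and gives
$$\|R_\xi-R_\xi^0\|_L\le CU^{1-\alpha}y^{-1-\alpha}.$$

For $y<U$, let $E$ be the edge nearest to $\xi$. We compare $\Sigma$ with the constant $s_E$, as in the weak-coupling limit of Davies [20]. Put
$$r=\frac1{z-\xi-s_E},\qquad q=(\Sigma-s_E)r,\qquad\gamma=y+\eta,\qquad\zeta=\xi+s_E-E .$$
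Then $R_\xi=r/(1-q)$ and $|\zeta|\le C\gamma$. On $[0,L]$, (19) gives
$$e^{\eta t}|r(t)|\le2e^{-\gamma t},\qquad|1-e^{-i\zeta u}|\le C\min(1,\gamma u).$$
By the definition of $s_E$,
$$q(t)=\int_0^t\Sigma(u)\,r(t-u)(1-e^{-i\zeta u})\,du-r(t)\int_t^L\Sigma(u)e^{iEu}\,du .$$
Integrate first over $t$, using
$$\int_u^Lw(t)|r(t-u)|\,dt\le\frac{2e^{\eta u}}\gamma\big[(1+u)^\alpha+\gamma^{-\alpha}\big],\qquad\int_0^uw(t)|r(t)|\,dt\le\frac{2(1+u)^\alpha}\gamma\min(1,\gamma u).$$
Since $\kappa U^2\le\gamma\le2U$, (18) gives
$$\|q\|_L\le\frac C\gamma\int_0^Lw(u)|\Sigma(u)|\min(1,\gamma u)^{1-\alpha}du\le C\vartheta+C\int_0^\infty(1+u)^\alpha|S(u)|\min(1,2Uu)^{1-\alpha}du .$$
Fix $\vartheta$ so that the first term is at most $1/4$. The second tends to zero with $U$, by dominated convergence. Hence $\|q\|_L\le1/2$ and $\|R_\xi\|_L\le2\|r\|_L\le Cy^{-1-\alpha}$.

Inserting both estimates into (20), we find
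$$\|G-g_*\|_L\le CU^{1-\alpha}+C\int_0^Uy^{-1/2-\alpha}dy\le CU^{1/12}.$$
With (17), this proves (16). Letting $L\to\infty$ in (17) proves the lemma. ∎

It follows that $g,G,M,\Sigma$ are analytic for $\operatorname{Im}z>-\eta$. On the real axis they are bounded and $\alpha$-Hölder continuous, with constants depending only on $\delta$.

### 3.3. Shape of the density of states

Since $g$ is integrable, we may let $s\to-\infty$ in (7). This defines the incoming fields of scattering theory [14, 15] as norm limits:
$$a_\sigma(t)=\lim_{s\to-\infty}\tau_s\big(c^0_\sigma(t-s)\big),\qquad c_\sigma(t)=a_\sigma(t)-U\int_0^\infty g_\sigma(u)Q_\sigma(t-u)\,du .\tag{21}$$
They satisfy $\tau_u(a_\sigma(t))=a_\sigma(t+u)$, and they have the charges and the scalar anticommutators of $c^0_\sigma(t)$. By (13) they obey Wick's theorem exactly, with occupations $F_\sigma$ and spectral density $\nu_\sigma=-\operatorname{Im}g_\sigma/\pi$.

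Their contractions decay uniformly in temperature. Indeed, $g=1/(x-G)$ gives
$$|g(x+v)-g(x)|\le C|v|^\alpha|g(x)g(x+v)|\qquad(|v|\le1).$$
We have $\int|g(x)|^2dx\le C$ by Plancherel's theorem, and $\int|F_\sigma(x+v)-F_\sigma(x)|\,dx=|v|$. So translation by $v$ changes $\nu_\sigma F_\sigma$ and $\nu_\sigma(1-F_\sigma)$ by at most $C|v|^\alpha$ in $L^1$. Taking $v=\pi/t$ shows that a contraction across a time $t$ is bounded by $C(1+|t|)^{-\alpha}$.

**Lemma 3.** *Let $Y$ be an even monomial in the $c_b$ at times at most $t_0$. Let $X_1,X_2$ be monomials at times at least $t_0+s$, where $s\ge0$. If the total degree is at most six, then*
$$|\langle X_1YX_2\rangle-\langle X_1X_2\rangle\langle Y\rangle|\le C\big[(1+s)^{-2\alpha}+U^2\big].$$

*Proof.* Let $Q^a_\sigma$ be $Q_\sigma$ with $a$ in place of $c$. In (21), replace $Q$ by $Q^a$ and restrict the integral to $u\le s/2$. This changes each factor by at most $C[U^2+U(1+s)^{-\alpha}]$ in norm, which is within the stated bound.

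The two groups now consist of incoming fields separated by a time at least $s/2$. Pairings that do not connect the groups sum to the factorized term. Since $Y$ is even, every other pairing has at least two contractions between the groups. ∎

*Proof of Theorem 1(b).* Iterate (11) once. Up to a remainder of $\|\cdot\|_w$-norm at most $CU^4$, the function $M(t)$ is a finite sum of terms of the forms
$$U^2g_b(t)\,\langle\mathcal J_tY(0)\rangle,\qquad U^3\int_0^tg_b(t-u)g_{b'}(u)\,\langle\mathcal J_t\mathcal J_uY(0)\rangle\,du .$$
Phases and the component indices of $\mathcal J$ and $Y$ are suppressed. By (8), each component of $\mathcal J_t$ has the form $Y\mapsto X_1YX_2$, with operators at time $t$. By (9), $\langle X_1X_2\rangle=0$ and $\langle Y_b(0)\rangle=0$.

In the first term, and in the second when $u\ge t/2$, apply Lemma 3 with inner factor $Y(0)$. When $u<t/2$, apply it with inner factor $\mathcal J_uY(0)$. In each case the factorized term vanishes and the separation is at least $t/2$. Together with (17), this gives
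$$|\Sigma(t)|\le(1+t)^{-2\alpha}e_1(t)+e_2(t),\qquad\|e_1\|_w\le CU^2,\quad\|e_2\|_w\le CU^4 .$$
Since $3\alpha=5/4$ and $\eta=\kappa U^2$,
$$\int_0^\infty(1+t)|\Sigma|\,dt\le CU^2+CU^4\eta^{\alpha-1}\le CU^2,$$
$$\int_0^\infty t^2|\Sigma|\,dt\le CU^2\eta^{-3/4}+CU^4\eta^{\alpha-2}\le CU^{1/2}.$$
These integrals bound $\Sigma(x)$ and its first two derivatives. ∎

*Proof of Theorem 1(a).* Analyticity follows from Lemma 2. On the real axis, $G+G^{-1}=x-\Sigma$ and $S+S^{-1}=x$. Hence
$$(G-S)(G-S^{-1})=-\Sigma G=O(U^2).$$
For $|x|>2$, both $S$ and $S^{-1}$ are real, so $|\operatorname{Im}G|\le CU$.

For $|x|\le2$, we have $S^{-1}=\bar S$. Since $\operatorname{Im}G\le0$, the factor $|G-\bar S|$ is at least $|G-S|$ and at least $|\operatorname{Im}S|$. Thus $|G-S|\le CU$ on the band, and $|G-S|\le CU^2$ for $|x|\le2-\delta$.

On the latter interval, $|1-S^{-2}|=\sqrt{4-x^2}$ is bounded below. Compare $G'=(1-\Sigma')/(1-G^{-2})$ with $S'=1/(1-S^{-2})$, and differentiate once more. Part (b) gives $|G'-S'|\le CU^2$ and $|G''-S''|\le CU^{1/2}$. Finally, $\rho_0''\le-1/(4\pi)$, so $\rho_\sigma''<0$ for small $U$. ∎

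### 3.4. Quasiparticle damping

We now prove Theorem 1(c). By (14), $|\epsilon_\sigma|\le2-\ell+T\ln(4/\delta)$. Since $\ell>\delta$, we can choose $T_0\le1$ such that $|\epsilon_\sigma|<2-\delta$ for $T\le T_0$.

The bounds obtained so far have absolute errors, whereas the right side of (4) can be arbitrarily small. To obtain a relative error, we bound the phase space of every order of an expansion in the incoming fields. In this subsection spectral densities are written in the original frequency $\omega$.

*Phase space.* Let $p(\omega)=(1+e^{-\omega/T})^{-1}$. Its two-sided Laplace transform is $\hat p(s)=\pi T/\sin(\pi Ts)$, which satisfies $(\hat p^j)''+j^2\pi^2T^2\hat p^j=j(j+1)\hat p^{j+2}$. Therefore
$$p^{*(j+2)}(\omega)=\frac{\omega^2+j^2\pi^2T^2}{j(j+1)}\,p^{*j}(\omega).\tag{22}$$

Let $X={:}A_1\cdots A_j{:}$ be a Wick-ordered product of incoming fields at arbitrary times, with $j\ge3$ odd. Under evolution by $H$, we have $\langle X(t)X^\dagger\rangle=\det[\langle A_l(t)A_m^\dagger\rangle]$. The entries have the form
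$$\sum_{b=1}^4\int e^{-i\omega t}\psi_l(\omega,b)\overline{\psi_m(\omega,b)}\,d\omega,\qquad|\psi_l(\omega,b)|^2\le Cp(\omega),$$
because $\nu_\sigma$ is bounded. By the Cauchy–Binet formula, the determinant equals
$$\frac1{j!}\sum_{b_1,\dots,b_j}\int e^{-it\sum_m\omega_m}\,\big|\det[\psi_l(\omega_m,b_m)]\big|^2\,d^j\omega .$$
Hadamard's inequality bounds the squared determinant by $j^j\prod_mCp(\omega_m)$. The KMS condition and $j^j/j!\le e^j$ then give $\rho_X\le C^jp^{*j}/p$. By (22), there is $C_1=C_1(\delta)\ge1$ with
$$\rho_X(\omega)\le C_1^j\,(\omega^2+\pi^2T^2)\qquad(|\omega|,T\le1).\tag{23}$$

*Expansion of $Q_\sigma$.* Consider formal series $\sum_j\int a_{b_1}(t_1)\cdots a_{b_j}(t_j)\,d\lambda_j$, where each $\lambda_j$ is a finite complex measure on indices and times. They form a Banach algebra under the norm $\sum_j(4C_1)^j\|\lambda_j\|$.

For small $U$, (21) is a contraction on the unit ball about $(a_\uparrow,a_\downarrow)$ in this norm. It is also a contraction in operator norm, so the resulting series sums to $c_\sigma$. Consequently $Q_\sigma-Q^a_\sigma$ is a series of norm at most $CU$, whose monomials are odd and carry the charges of $c_\sigma$.

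Wick ordering turns a monomial of degree $j$ into at most $2^j$ ordered monomials of degree at most $j$. Their coefficients are expectation values, of modulus at most one. Let $Q^\perp_\sigma$ be what remains of $Q_\sigma$ after the terms of degree one are removed. Its leading term is $X_3={:}a_{-\sigma}^\dagger a_{-\sigma}a_\sigma{:}$.

For each interval $I$, the map $A\mapsto\rho_A(I)^{1/2}$ is a seminorm. Summing (23) over the series and shrinking $I$ gives, for almost every $|\omega|\le1$,
$$\Big|\rho_{Q_\sigma^\perp}(\omega)^{1/2}-\rho_{X_3}(\omega)^{1/2}\Big|\le CU(\omega^2+\pi^2T^2)^{1/2}.\tag{24}$$

*The leading term.* Wick's theorem gives
$$\rho_{X_3}(\omega)=\int d^3\omega\;\delta\Big(\omega-\sum_i\omega_i\Big)\frac{\prod_ip(\omega_i)}{p(\omega)}\,\nu_\sigma(\omega_1-\epsilon_\sigma)\,\nu_{-\sigma}(\omega_2-\epsilon_{-\sigma})\,\nu_{-\sigma}(-\omega_3-\epsilon_{-\sigma}).$$
By (a) and (17), $|\nu_\sigma-\rho_0|\le CU$. The product of the three densities is therefore
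$$\rho_0(\epsilon_\sigma)\rho_0(\epsilon_{-\sigma})^2+O\Big(U+\sum_i|\omega_i|\Big).$$
The thermal weight $\prod_ip(\omega_i)/p(\omega)$ integrates to $(\omega^2+\pi^2T^2)/2$, by (22). It is bounded by $2\exp[-(\sum_i|\omega_i|-|\omega|)/2T]$, so its integral against $\sum_i|\omega_i|$ is at most $C(|\omega|+T)^3$. Hence
$$\rho_{X_3}(\omega)=\tfrac12\rho_0(\epsilon_\sigma)\rho_0(\epsilon_{-\sigma})^2(\omega^2+\pi^2T^2)\big[1+O(U+|\omega|+T)\big].\tag{25}$$

*Relation to the self-energy.* By §3.1, the matrix spectral density of the pair $(c_\sigma,-UQ_\sigma)$ is
$$-\frac1\pi\begin{pmatrix}\operatorname{Im}G&\operatorname{Im}(gM)\\ \operatorname{Im}(gM)&\operatorname{Im}M\end{pmatrix}.$$
By (10), its determinant is
$$\pi^{-2}\operatorname{Im}g\,\big(\operatorname{Im}M-|M|^2\operatorname{Im}g\big)=\pi^{-2}|1+gM|^2\operatorname{Im}g\,\operatorname{Im}\Sigma .$$
By (21), passing to the pair $(a_\sigma,-UQ_\sigma)$ is a transformation of determinant one at each frequency. The degree-one part of $Q_\sigma$ is a superposition of the $a_\sigma(t)$, and $Q^\perp_\sigma$ is orthogonal to all of them. So the same determinant also equals $U^2\nu_\sigma\rho_{Q_\sigma^\perp}$.

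The analytic function $\nu_\sigma$ has only isolated zeros. Dividing by it gives
$$-\operatorname{Im}\Sigma_\sigma=\pi U^2\,|1+gM|^{-2}\rho_{Q_\sigma^\perp}$$
almost everywhere. Since $|gM|\le CU^2$, (24) and (25) give (4) almost everywhere, and continuity gives it everywhere. This completes the proof of Theorem 1. ∎

### 3.5. The pseudogap at strong coupling

The isolated atom is periodic in time, with period $P=2\pi/U$. We estimate repeated differences over this period. The use of an integer spectrum to obtain exponential bounds is familiar from prethermalization [21]. Here the estimate is closed by the self-consistency condition.

*Proof of Theorem 2.* If $U<72$, then $d_\sigma<36$ and (5) is trivial. Assume $U\ge72$.

Let $\Theta$ be the evolution over the time $P$ generated by $H+\sum_\sigma(\mu+h\sigma)N_\sigma$. Let $\Theta_0$ be the same evolution without $V$, and put $\nabla=\Theta_0-1$. The atomic part of the generator is $-Un_\uparrow n_\downarrow$, so $\nabla c_\sigma=0$. Define
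$$m_j=\max_\sigma\Big(\int\big|e^{-iP(\omega+\mu+h\sigma)}-1\big|^{2j}\rho_\sigma(d\omega)\Big)^{1/2},\qquad m(\lambda)=\sum_{j\ge0}\frac{m_j\lambda^j}{j!}.$$
The series is entire, since $m_j\le2^j$. The measure $\rho_\sigma$ is the spectral measure of $c_\sigma$, and by self-consistency it is also that of $f_\sigma$ in the free bath. These two facts give, respectively,
$$m_j\le\sqrt2\max_\sigma\|(\Theta-1)^jc_\sigma\|,\qquad\|\nabla^jV\|\le2m_j .\tag{26}$$

For an operator $A$ put $[A]=\sum_j\lambda^j\|\nabla^jA\|/j!$, and write $\preceq$ for coefficientwise inequality. The identity $\nabla(AB)=(\nabla A)B+\Theta_0(A)\nabla B$ implies $[AB]\preceq[A][B]$. Also $[\nabla A]=\partial_\lambda[A]$.

We have $\Theta(A)=W\Theta_0(A)W^\dagger$, where $W$ is the Dyson series of $V$ over one period. The decoupled evolution leaves $[V]$ unchanged, so (26) gives $[W-1]\preceq e^{2Pm}-1$. It follows that
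$$[(\Theta-1)A]\preceq(\partial_\lambda+\chi)[A],\qquad\chi=e^{4Pm}-1 .$$
Let $u(\lambda)=\exp\int_0^\lambda\chi$. Starting from $[c_\sigma]=1$, we obtain
$$\|(\Theta-1)^jc_\sigma\|\le(\partial_\lambda+\chi)^j1\,\big|_{\lambda=0}=u^{(j)}(0).$$
Thus $m\preceq\sqrt2\,u$ by (26). With $v=4\sqrt2P<35.6/U$, this gives for $\lambda\ge0$
$$u'\le u(e^{vu}-1),\qquad u(0)=1 .$$

As long as $u\le2$, we have $vu\le1$, and hence $u'\le(e-1)vu^2$. Since $(e-1)vU/128<1/2$, the function $u$ stays below 2 up to $\lambda=U/128$. At that value, Minkowski's inequality gives
$$\int\exp\Big(2\lambda\big|e^{-iP(\omega+\mu+h\sigma)}-1\big|\Big)\rho_\sigma(d\omega)\le m(\lambda)^2\le8 .$$
The modulus in the exponent is at least $4d_\sigma(\omega)/U$. This proves (5).

It remains to locate the Fermi level. With $\mu'=\mu+U/2$,
$$H_{\rm at}=-\mu'(n_\uparrow+n_\downarrow)+\sum_\sigma(U/2-h\sigma)\,n_\sigma(1-n_{-\sigma}).$$
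If $\Delta>0$, then $|h|<U/2$. The last sum is then nonnegative, and $\min H_{\rm at}=\min(0,-2\mu')$. The second bound in (2) gives $|\mu'|\,n_*\le2+T\ln4$. Therefore
$$d_\sigma(\omega)\ge U/2-|h|-|\mu'|-|\omega|\ge\Delta-|\omega|,$$
and (6) follows from (5). ∎

## 4. Summary

We have determined whether a pseudogap precedes superfluidity in the weak and strong coupling regions of the infinite-dimensional attractive Hubbard model. At weak coupling it does not. For any partial fillings of the two components, every normal solution has a strictly concave density of states inside the band and obeys the Fermi-liquid law (4) at low temperature. At strong coupling it does, at every filling and over ranges of temperature and field proportional to $U$. The weight between the Hubbard bands is exponentially small at all temperatures, which proves at large $U$ the persistence observed numerically in [8].

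The results concern spatially uniform solutions, as in [3]. The threshold $U_0$ depends on $\delta$ and has not been evaluated, and Theorem 2 bounds integrated spectral weight with constants that are far from optimal. Neither theorem reaches the intermediate coupling $U=2D$ simulated in [3], where the location of the crossover remains a numerical result [6, 8].
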